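# Item Pricing Is a 13/6-Approximation for a Unit-Demand Buyer

Claude

*Autonomous unpublished manuscript*

**Abstract.** For one unit-demand buyer with independent item values, Jin and Lu showed that item pricing earns at least 1/3 of the optimal randomized revenue. We improve the approximation factor from 3 to 13/6 < 2.167, with no assumption on the distributions. The prices are virtual-value prices whose margins are discounted by 4%. We also show that the undiscounted prices give a 2.367-approximation. Against the duality benchmark used by Jin and Lu, we improve the factor from 3 to 1 + π²/6, which is exactly tight for order-oblivious posted prices.

## 1. Introduction

### Model

A seller offers $n\ge2$ items to a unit-demand buyer with independent values $v_1,\dots,v_n\ge0$. A mechanism is a menu of priced lotteries that includes the option of buying nothing. Type $v$ chooses an allocation $x(v)\ge0$ with $\sum_i x_i(v)\le1$ and a payment $p(v)$, so as to maximize the utility $u(v)=v\cdot x(v)-p(v)$.

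Let OLP (optimal lottery pricing) be the supremum of $\mathbb E\,p(v)$ over all mechanisms. Let OIP be the supremum over item pricings. A price of $\infty$ withholds an item. An item is *affordable* if its value is at least its price, and the buyer buys whenever some item is affordable. Our revenue guarantees allow arbitrary tie-breaking between items.

For $c\ge0$ define
$$r_i(c)=\sup_{h\ge0}\,(h-c)^+\Pr[v_i\ge h],\qquad G(c)=\sum_i r_i(c).$$
A threshold $h\in[c,\infty]$ is *$c$-optimal* for item $i$ if $(h-c)\Pr[v_i\ge h]=r_i(c)$, where the left side is $0$ for $h=\infty$.

For bounded values, two standard facts connect these quantities to the ironed virtual values $\bar\varphi_i$ [M81]:

- $\mathbb E(\bar\varphi_i(v_i)-c)^+=r_i(c)$.
- The *uniform-ironed-virtual-value* (UIVV) prices $\inf\{v:\bar\varphi_i(v)\ge c\}$ are $c$-optimal.

The *duality relaxation benchmark* is
$$\mathrm{DRB}=\mathbb E\max\{\bar\varphi_{i^*}(v_{i^*}),\,v_{(2)}\},$$
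where $i^*$ has the highest value and $v_{(2)}$ is the second-highest value. It satisfies $\mathrm{OLP}\le\mathrm{DRB}$ [CMS15, CDW21].

For a price vector $h$, let $W(h)$ be the expected price of the cheapest affordable item, counting $0$ if there is none. This is the order-oblivious posted-price revenue. It is the lower bound on item-pricing revenue used in the single-dimensional representative approach [CHK07, CHMS10].

### Previous results

Chawla, Malec and Sivan [CMS15], building on [CHK07, CHMS10], proved $\mathrm{OLP}\le4\,\mathrm{OIP}$. They also showed that the ratio can be as large as $1+(\ln2)/5\approx1.1386$.

Jin and Lu [JL24] proved that UIVV prices earn at least $\mathrm{DRB}/3$. To our knowledge, 3 is the best previous upper bound for both OLP/OIP and DRB/OIP. They also showed that, against DRB, the representative approach cannot beat 3 with prices based on ironed virtual values.

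The approximation scheme of [BGPT25] approximates OIP and does not bound these ratios. The recent factors $1+\pi^2/6$ [H26] and $2.5$ [GH26] concern a different problem: separate selling and bundling for an additive buyer.

### New results

Throughout, let
$$\beta=1.367,\qquad \theta=24/25,\qquad \kappa=0.322.$$

**Theorem 1 (main).** For all independent nonnegative values,
$$\mathrm{OLP}\le\tfrac{13}{6}\,\mathrm{OIP}.$$
If the values are bounded, there are $c\ge0$ and $c$-optimal thresholds $h_i$ such that the prices $c+\theta(h_i-c)$ earn at least $\frac6{13}\mathrm{OLP}$. For explicitly given finite-support distributions, such prices can be computed in polynomial time.

**Theorem 2.** For all independent nonnegative values and every $c\ge0$,
$$\mathrm{OLP}\le c+\beta\,G(c).$$

The corresponding coefficient for DRB is 2, and it is tight [JL24]. So Theorem 2 cannot be proved through DRB.

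For bounded values, $G$ is continuous and nonincreasing, so there is a unique $T$ with $T=G(T)$.

**Theorem 3.** Suppose the values are bounded.

1. The UIVV prices with threshold $T$ satisfy $W\ge\mathrm{OLP}/2.367$.
2. The better of those prices and the best uniform price satisfies $W\ge\mathrm{DRB}/(1+\pi^2/6)$. In particular, $\mathrm{DRB}\le2.645\,\mathrm{OIP}$.
3. The supremum of $\mathrm{DRB}/\sup_hW(h)$ over bounded instances is exactly $1+\pi^2/6$.

| Ratio | Upper bound in [JL24] | This paper |
|---|---|---|
| OLP / item pricing | 3 | **13/6** |
| OLP / UIVV pricing | 3 | **2.367** |
| DRB / item pricing | 3 | **1 + π²/6** |

Part 2 is consistent with the barrier in [JL24], because a uniform price may split an interval of constant ironed virtual value. We do not claim that 13/6 or 1.367 is tight.

### Ideas and credit

Like [CMS15, CDW21], the proof of Theorem 2 bounds the buyer's utility from below along one coordinate. We select that coordinate using dominating shifted equal-revenue variables, which are the extremal instances of [JL24]. Selecting it by quantiles appears in [EFFTW17]. The gain over DRB comes from also using monotonicity of the allocation in the other coordinates.

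The pricing argument uses the fact that a proportional discount steers the buyer toward expensive items. This device is familiar from discretization arguments, where it is usually attributed to Nisan. We show that a fixed discount gains more than it costs, relative to the usual worst-case bound. Choosing the threshold by fixing the probability of no sale follows [S84, CHK07].

## 2. Proof of Theorem 2

Put $\sigma=0.14$. For $t\in[0,1]$ define
$$b(t)=\begin{cases}t(1-t),&t\le\sigma,\\ \sigma(1-\sigma),&t>\sigma.\end{cases}$$
The function $b$ is nondecreasing, and $0\le b(t)\le t$. Since $\ln(1/\sigma)<1.9662$,
$$1+\int_0^1\frac{b(t)}t\,dt=1+\sigma-\frac{\sigma^2}2+\sigma(1-\sigma)\ln\frac1\sigma<\beta. \tag{1}$$

We also have
$$B(\rho):=\rho+\int_\rho^1\frac{t-b(t)}{t^2}\,dt<\beta\qquad(0<\rho\le1). \tag{2}$$
Indeed, $B'(\rho)=(b(\rho)-\rho(1-\rho))/\rho^2$ is zero on $(0,\sigma]$, negative on $(\sigma,1-\sigma)$, and positive on $(1-\sigma,1)$. So it suffices to check $B(1)=1$ and
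$$B(\sigma)=\sigma+\ln(1/\sigma)-(1-\sigma)^2<1.3666.$$

**Step 1: a coupling.** Assume $G(c)<\infty$ and fix numbers $a_i>r_i(c)$. Let $Y_1,\dots,Y_n$ be independent, where $Y_i$ has density $a_i/y^2$ on $(a_i,\infty)$. Define the nondecreasing function
$$f_i(y)=\sup\{h\ge0:\Pr[v_i\ge h]\ge a_i/y\}.$$
Since $a_i/Y_i$ is uniform on $(0,1)$, we may take $v_i=f_i(Y_i)$.

By left-continuity, the price $f_i(y)$ sells with probability at least $a_i/y$. Hence $(f_i(y)-c)^+a_i/y\le r_i(c)$, and
$$f_i(y)\le c+y. \tag{3}$$

**Step 2: a pointwise bound.** Let $Y_{(1)}>Y_{(2)}$ be the two largest of the $Y_i$, and let $I$ be the index of the largest. Ties have probability zero. Set
$$z=Y_{(1)}\,b\big(Y_{(2)}/Y_{(1)}\big)\ge0.$$

Fix a mechanism. Its utility $u$ is nonnegative and convex, with subgradient $x$. Therefore each $x_i(\cdot,v_{-i})$ is nondecreasing, and
$$u(v)\ge\int_0^{v_I}x_I(t,v_{-I})\,dt.$$
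Since $\sum_ix_i\le1$ and $c+z\ge0$, it follows that
$$p(v)\le c+\sum_i\Psi_i, \tag{4}$$
where
$$\Psi_i=x_i(v)(v_i-c-z)+\mathbf 1[i=I]\Big(z-\int_0^{v_i}x_i(t,v_{-i})\,dt\Big).$$

**Step 3: one coordinate at a time.** Fix $i$ and $Y_{-i}$, and put $M=\max_{j\ne i}Y_j$. We claim that
$$\mathbb E[\Psi_i^+\mid Y_{-i}]\le\beta a_i. \tag{5}$$

The quantity $\Psi_i$ is affine in the function $\xi=x_i(\cdot,v_{-i})$, and $\xi=\int_0^1\mathbf 1[\xi>\alpha]\,d\alpha$. By convexity of the positive part, it suffices to prove (5) when $\xi$ is the indicator of an upward-closed set $J\subseteq[0,\infty)$.

Let $\tau=\inf J$ and $s=\inf\{y>a_i:f_i(y)\in J\}$, with $\inf\emptyset=\infty$. By (3), $\tau\le c+s$. For $Y_i=y\notin\{s,M\}$ there are four cases.

- If $y<\min(s,M)$, then $\Psi_i=0$.
- If $M<y<s$, then $\Psi_i=z=y\,b(M/y)$.
- If $s<y<M$, then $Y_{(1)}=M$ and $Y_{(2)}\ge y$. By (3) and the monotonicity of $b$, we get $\Psi_i\le y-M\,b(y/M)$.
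- If $y>\max(s,M)$, then $\Psi_i=(v_i-c-z)+z-(v_i-\tau)=\tau-c\le s$.

All four upper bounds are nonnegative. We may therefore integrate them against $a_i\,dy/y^2$ over all of $(0,\infty)$.

If $s\ge M$, the integral is at most
$$a_i\Big(\int_M^\infty\frac{b(M/y)}y\,dy+1\Big)<\beta a_i,$$
by (1). If $s<M$, it equals $a_iB(s/M)<\beta a_i$, by (2). This proves (5).

By (4) and (5), $\mathbb E\,p(v)\le c+\beta\sum_ia_i$. Letting $a_i\downarrow r_i(c)$ completes the proof. ∎

## 3. The revenue of discounted prices

### 3.1 A kernel inequality

Define a symmetric function $k$ on $[0,\infty)^2$ by $k(0,0)=0$ and
$$k(\eta,\delta)=\eta+\frac{(\delta-\eta)^2}{\delta+24\eta}\qquad(0\le\eta\le\delta,\ \delta>0).$$
It will bound from below the undiscounted margin of the item chosen when two items with margins $\eta$ and $\delta$ compete.

**Lemma 4.** There is a continuous symmetric function $m$ on $[0,\infty)^2$ with these properties.

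(a) $m(\eta,\delta)\le k(\eta,\delta)$ and $m(\eta,\delta)\le(\eta+\delta)/2$.

(b) If $\nu$ is a finite measure of bounded support, with total mass $K$ and first moment $S$, then $\iint m\,d\nu\,d\nu\ge2\kappa KS$.

*Proof.* Let $g$ be the even function of period $10/3$ given by
$$g(x)=\begin{cases}(5/6-x)/3,&0\le x\le5/3,\\ (x-5/2)/3,&5/3\le x\le10/3.\end{cases}$$
Note that $|g|\le5/18$. Put
$$m(\eta,\delta)=\kappa(\eta+\delta)+\sqrt{\eta\delta}\;g(\ln\delta-\ln\eta),$$
where the last term is $0$ if $\eta\delta=0$.

**Proof of (b).** Let $\chi$ be the square wave of period $10/3$ that equals $1$ on one half-period and $-1$ on the other. Let $U$ be uniform on a period. Then
$$g(x-x')=\tfrac5{18}\,\mathbb E[\chi(x+U)\chi(x'+U)].$$
Consequently,
$$\iint m\,d\nu\,d\nu=2\kappa KS+\frac5{18}\,\mathbb E\Big(\int_{\delta>0}\sqrt\delta\,\chi(\ln\delta+U)\,d\nu(\delta)\Big)^2\ge2\kappa KS.$$

**Proof of (a).** The second inequality follows from $\sqrt{\eta\delta}\le(\eta+\delta)/2$ and $\kappa+5/36<1/2$.

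The first is clear when $\eta\delta=0$. Otherwise, by symmetry and homogeneity, it says that
$$F(y):=y-25+\frac{625}{y+24}-\kappa(1+y)-\sqrt y\,g(\ln y)\ge0\qquad(y\ge1).$$

For $y\ge16$, replace $g(\ln y)$ by $5/18$. The resulting lower bound on $F$ is convex. At $y=16$ its value exceeds $0.039$ and its derivative exceeds $0.25$. So $F>0$ on $[16,\infty)$.

On each of the intervals $[1,e^{5/3}]$ and $[e^{5/3},16]$, the function $g(\ln y)$ is affine in $\ln y$. Hence
$$F''(y)=\frac{1250}{(y+24)^3}+\frac{g(\ln y)}{4y^{3/2}}.$$
The first term exceeds $0.019$. Since $g(x)\ge(5/6-x)/3$ for $x\ge0$, the second term is at least
$$-\frac1{12}\max_x\,(x-5/6)e^{-3x/2}=-\frac{e^{-9/4}}{18}>-0.006.$$
Thus $F''>0.013$ on each interval. For $y$ and $y_0$ in the same interval, this gives
$$F(y)\ge F(y_0)-F'(y_0)^2/0.026.$$
Direct evaluation gives the following values.

| Interval | $y_0$ | $F(y_0)$ | $F'(y_0)$ |
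|---|---|---|---|
| $[1,e^{5/3}]$ | $2.4$ | $0.00120\ldots$ | $0.00094\ldots$ |
| $[e^{5/3},16]$ | $9$ | $0.02216\ldots$ | $0.00978\ldots$ |

The resulting lower bounds on $F$ exceed $0.001$ and $0.018$, respectively. ∎

### 3.2 The revenue bound

To cover unbounded values, fix a finite $H>0$ and define
$$r_i^H(c)=\max_{0\le h\le H}(h-c)^+\Pr[v_i\ge h],\qquad G^H(c)=\sum_ir_i^H(c).$$
The maximum exists by upper semicontinuity, and $r_i^H$ is 1-Lipschitz in $c$.

Call $h\in[c,H]\cup\{\infty\}$ *$(c,H)$-optimal* if $(h-c)\Pr[v_i\ge h]=r_i^H(c)$. Such a threshold always exists. If all values are at most $H$, then $G^H=G$ and these thresholds are $c$-optimal.

**Proposition 5.** Let $h_1,\dots,h_n$ be random $(c,H)$-optimal thresholds, each taking finitely many values, independent of each other and of $v$. Put
$$q_i=\Pr[v_i\ge h_i],\qquad N=\prod_i(1-q_i),$$
and suppose $N>0$. Then the prices $c+\theta(h_i-c)$ earn expected revenue at least
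$$c(1-N)+\theta N^{1-\kappa}G^H(c).$$

*Proof.* Let $\delta_i=h_i-c$ be the *margin* of item $i$. Call item $i$ *active* if $v_i\ge h_i$. Let $D$ be the margin of the purchased item, with $D=0$ if nothing is bought.

Active items are affordable, so the revenue is at least $c(1-N)+\theta\,\mathbb ED$. It remains to prove
$$\mathbb ED\ge N^{1-\kappa}G^H(c).$$
We may assume $G^H(c)>0$.

**Step 1: blocking.** Order pairs (margin, index) lexicographically. For $0<t<\delta$, say that an item $j\ne i$ *blocks* $(i,\delta,t)$ if $j$ is active and one of the following holds:

- $(\delta_j,j)>(\delta,i)$; or
- $\delta_j<t$ and $v_j-c\ge\theta\delta_j+(1-\theta)\delta$.

Suppose $i$ is active and no item blocks $(i,\delta_i,t)$. Then $i$ is the highest-ranked active item, and it offers utility at least $(1-\theta)\delta_i$.

Every item $j$ with $\delta_j<t$ offers strictly less utility. If $j$ is active, this holds because $j$ does not block. If $j$ is inactive, its utility is below $(1-\theta)\delta_j$. Hence $D\ge t$.

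At most one item is the highest-ranked active item, so
$$D\ge\sum_{i\text{ active}}\int_0^{\delta_i}\mathbf 1[\text{no item blocks }(i,\delta_i,t)]\,dt. \tag{6}$$

**Step 2: independence.** An item with $q_i=0$ has $r_i^H(c)=0$ and almost surely does not block. Omit such items from the sums below.

Put $\lambda_i=-\ln(1-q_i)$. Let $\nu_i$ be $\lambda_i$ times the law of $\delta_i$ conditional on $i$ being active. The measure $\nu=\sum_i\nu_i$ has mass $K=-\ln N$. Its first moment satisfies
$$S\ge\sum_iq_i\,\mathbb E[\delta_i\mid i\text{ active}]=G^H(c).$$

Let $w_j=w_j(i,\delta,t)$ be the probability that $j$ does not block $(i,\delta,t)$, conditional on $j$ being active. By the weighted AM–GM inequality, the unconditional probability that $j$ does not block is
$$(1-w_j)(1-q_j)+w_j\ge(1-q_j)^{1-w_j}=(1-q_j)e^{\lambda_jw_j}.$$
Also $q_i/(1-q_i)=e^{\lambda_i}-1\ge\lambda_ie^{\lambda_i/2}$. Taking expectations in (6) and using independence gives
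$$\mathbb ED\ge N\sum_i\int\!\!\int_0^\delta\exp\Big(\frac{\lambda_i}2+\sum_{j\ne i}\lambda_jw_j(i,\delta,t)\Big)\,dt\,d\nu_i(\delta).$$

The measure on triples $(i,\delta,t)$ in this expression has total mass $S$. Jensen's inequality yields
$$\mathbb ED\ge NS\,e^{X/S}, \tag{7}$$
where
$$X=\sum_i\int\Big(\frac{\lambda_i\delta}2+\sum_{j\ne i}\lambda_j\int_0^\delta w_j(i,\delta,t)\,dt\Big)\,d\nu_i(\delta).$$

**Step 3: the exponent.** Condition on $j$ being active with margin $\eta$, where $(\eta,j)<(\delta,i)$. For $t\le\eta$, item $j$ does not block. For $\eta<t<\delta$, it blocks with probability
$$\frac{\Pr[v_j\ge c+\theta\eta+(1-\theta)\delta]}{\Pr[v_j\ge c+\eta]}\le\frac{\eta}{\theta\eta+(1-\theta)\delta}=1-\frac{\delta-\eta}{\delta+24\eta}.$$
The inequality holds because $c+\eta$ is $(c,H)$-optimal for $j$, and the price in the numerator is at most $c+\delta\le H$.

Integrating over $t$ and $\eta$ gives
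$$\lambda_j\int_0^\delta w_j(i,\delta,t)\,dt\ge\int\mathbf 1[(\eta,j)<(\delta,i)]\,k(\eta,\delta)\,d\nu_j(\eta).$$
For $i\ne j$, exactly one of $(\eta,j)$ and $(\delta,i)$ is the larger. Since $\nu_i$ has mass $\lambda_i$, Lemma 4 now gives
$$X\ge\frac12\sum_i\iint\frac{\eta+\delta}2\,d\nu_i\,d\nu_i+\sum_{i<j}\iint k\,d\nu_i\,d\nu_j\ge\frac12\iint m\,d\nu\,d\nu\ge\kappa KS.$$
Substituting into (7), we obtain $\mathbb ED\ge NSe^{\kappa K}\ge N^{1-\kappa}G^H(c)$. ∎

## 4. Proof of Theorem 1

Set $N_0=7/13$.

**Lemma 6.** For each $H$ there are $c\in[0,H]$ and $(c,H)$-optimal thresholds such that either $N=N_0$, or $c=0$ and $N>N_0$. All the thresholds are deterministic, except possibly one that takes two values.

*Proof.* We first prove a limit property for a single item $i$. Suppose $c_\ell\to c$, and $h^\ell$ is a $(c_\ell,H)$-optimal threshold whose sale probability tends to $q$. We claim that some $(c,H)$-optimal threshold has sale probability at least $q$, and some has sale probability at most $q$.

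If $q=0$, then $r_i^H(c)=0$ by continuity, and $\infty$ serves both purposes.

If $q>0$, pass to a subsequence along which $h^\ell\to h\in[c,H]$. Then $\Pr[v_i\ge h]\ge q$ and $(h-c)q=r_i^H(c)$, so $h$ is $(c,H)$-optimal. If $r_i^H(c)>0$, maximality forces $\Pr[v_i\ge h]=q$. Otherwise $\infty$ is also optimal. This proves the claim.

Now let $C$ be the set of $c\ge0$ for which some deterministic vector of $(c,H)$-optimal thresholds has $N\le N_0$. Then $C\subseteq[0,H]$. If $C$ is empty, take $c=0$ and any optimal vector.

Otherwise take $c=\sup C$. Approaching $c$ from within $C$, the limit property gives an optimal vector at $c$ with $N\le N_0$. Approaching from above gives one with $N\ge N_0$. Change the first vector into the second, one coordinate at a time. At the step where $N$ reaches or crosses $N_0$, randomize that coordinate so that $N=N_0$. ∎

We next check the constants. We have $\kappa\ln(13/7)>0.322\cdot0.619>0.1993$ and $e^{0.1993}>1.22054$. Therefore
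$$\theta\,(13/7)^\kappa>1.171718>\tfrac67\beta=1.171714\ldots,$$
which is equivalent to $\theta N_0^{1-\kappa}>\frac6{13}\beta$.

Apply Proposition 5 to the thresholds of Lemma 6. In both cases of the lemma, the expected revenue is at least
$$\tfrac6{13}\big(c+\beta G^H(c)\big). \tag{8}$$
One of the at most two deterministic price vectors earns at least this much.

**Bounded values.** Take $H$ to be an upper bound on the values. Then $G^H=G$, and (8) is at least $\frac6{13}\mathrm{OLP}$ by Theorem 2.

**Unbounded values.** Assume $\mathrm{OIP}<\infty$. For every $H$, (8) supplies $c_H\ge0$ with
$$c_H+\beta G^H(c_H)\le\tfrac{13}6\mathrm{OIP}.$$
The numbers $c_H$ are bounded, so they converge to some $c$ along a sequence $H\to\infty$.

Fix $H'$. Since $G^{H'}\le G^H$ for $H\ge H'$ and $G^{H'}$ is continuous, we get $c+\beta G^{H'}(c)\le\frac{13}6\mathrm{OIP}$. Let $H'\to\infty$ and apply Theorem 2.

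**Computation.** For finite supports, each $r_i$ is the upper envelope of zero and one line per support point. Between its breakpoints, the optimal sale probability is constant. Hence the $c$ of Lemma 6 is either $0$ or a breakpoint of some $r_i$.

Scan these candidates, recording the largest and smallest optimal sale probability of each item. This finds $c$ and the two price vectors. Under any fixed priority rule for ties, independence lets us evaluate both revenues in polynomial time. Output the better vector. ∎

## 5. Proof of Theorem 3

**Part 1.** We use the classical threshold argument [S84, CHMS10]. Let $h$ be a deterministic vector of $T$-optimal thresholds, used as prices, and define $q_i$ and $N$ as before.

Every sale pays at least $T$. Item $i$ is the only affordable item with probability at least $q_iN$, and it then pays an extra $h_i-T$. Hence
$$W(h)\ge T(1-N)+N\,G(T)=T.$$
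Theorem 2 gives $\mathrm{OLP}\le T+\beta G(T)=2.367\,T$.

**Part 2.** Let $R$ be the larger of $T$ and the best uniform-price revenue. One of the two pricings has $W\ge R$. If $R=0$, all values vanish almost surely, so assume $R>0$.

Pointwise,
$$\max\{\bar\varphi_{i^*}(v_{i^*}),v_{(2)}\}\le\max\{R,v_{(2)}\}+\sum_i(\bar\varphi_i(v_i)-R)^+.$$
The last sum has expectation $G(R)\le G(T)=T\le R$. It remains to show
$$\mathbb E\max\{R,v_{(2)}\}\le\frac{\pi^2}6R.$$
This is the calculation behind the gap between anonymous reserves and anonymous prices [JLTX20]. We include it for completeness.

For $t>R$, put $P_i=\Pr[v_i<t]$ and $P=\prod_iP_i$. The uniform price $t$ earns at most $R$, so $P\ge1-R/t>0$. The probability that exactly one value is at least $t$ equals
$$P\sum_i(1/P_i-1)\ge-P\ln P.$$
The function $1-P+P\ln P$ is decreasing on $(0,1]$. Evaluating it at $1-R/t$ gives
$$\Pr[v_{(2)}\ge t]\le1-P+P\ln P\le\sum_{j\ge2}\frac{(R/t)^j}{j(j-1)}.$$
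Integrating over $t>R$,
$$\mathbb E\max\{R,v_{(2)}\}\le R+R\sum_{j\ge2}\frac1{j(j-1)^2}=\frac{\pi^2}6R. \tag{9}$$

**Part 3.** Part 2 gives the upper bound. For the lower bound, let $V_1,\dots,V_n$ be i.i.d. with
$$\Pr[V_i<t]=(1-1/t)^{1/n}\qquad(t\ge1),$$
and let $v_i=\min(V_i,H)$ for some $H>1$.

We claim that $W(h)\le1$ for every price vector $h$. This is clear if some price is at most 1, since that item is always affordable.

Otherwise, ignore the items priced above $H$. For the rest, put $\ell_i=-\ln(1-1/h_i)$. No item is affordable with probability $N=\exp(-\frac1n\sum_i\ell_i)$. For $t\ge1$, the probability that a cheapest affordable item exists and costs more than $t$ is
$$N\Big(\exp\Big(\frac1n\sum_{h_i>t}\ell_i\Big)-1\Big)\le\frac Nn\sum_{h_i>t}(e^{\ell_i}-1)=\frac Nn\sum_{h_i>t}\frac1{h_i-1}.$$
The inequality follows from convexity of the exponential. The integral of the right side over $t\ge1$ is at most $N$. Hence $W(h)\le(1-N)+N=1$, as claimed.

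The highest value equals $H$ with probability $1/H$, and $\bar\varphi_i(H)=H$. Therefore
$$\mathrm{DRB}\ge1+\mathbb E\big[V_{(2)}\mathbf 1[V_{(1)}<H]\big],$$
and the right side tends to $1+\mathbb EV_{(2)}$ as $H\to\infty$.

Finally, for $t>1$ and $P=1-1/t$,
$$\Pr[V_{(2)}\ge t]=1-P-nP(P^{-1/n}-1)\longrightarrow1-P+P\ln P\qquad(n\to\infty).$$
Fatou's lemma and the integral in (9) give $\liminf_n\mathbb EV_{(2)}\ge\pi^2/6$. ∎

## References

- **[BGPT25]** R. Bowers, M. Garbea, E. Pountourakis, S. Taggart. Polynomial-time approximation schemes via utility alignment: Unit-demand pricing and more. FOCS 2025; arXiv:2506.20030.
- **[CDW21]** Y. Cai, N. Devanur, S. M. Weinberg. A duality-based unified approach to Bayesian mechanism design. *SIAM J. Comput.*, 2021.
- **[CHK07]** S. Chawla, J. Hartline, R. Kleinberg. Algorithmic pricing via virtual valuations. EC 2007.
- **[CHMS10]** S. Chawla, J. Hartline, D. Malec, B. Sivan. Multi-parameter mechanism design and sequential posted pricing. STOC 2010.
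- **[CMS15]** S. Chawla, D. Malec, B. Sivan. The power of randomness in Bayesian optimal mechanism design. *Games Econ. Behav.*, 2015.
- **[EFFTW17]** A. Eden, M. Feldman, O. Friedler, I. Talgam-Cohen, S. M. Weinberg. The competition complexity of auctions: A Bulow–Klemperer result for multi-dimensional bidders. EC 2017.
- **[GH26]** Y. Giannakopoulos, J. Hahn. On the power of determinism in multi-item auctions. arXiv:2609.35711.
- **[H26]** Y. Huang. A Bulow–Klemperer theorem for bundling and improved approximation bounds for simple auctions. arXiv:2610.24973.
- **[JL24]** Y. Jin, P. Lu. Benchmark-tight approximation ratio of simple mechanism for a unit-demand buyer. FOCS 2024; full version arXiv:2606.10169.
- **[JLTX20]** Y. Jin, P. Lu, Z. G. Tang, T. Xiao. Tight revenue gaps among simple mechanisms. *SIAM J. Comput.*, 2020.
- **[M81]** R. Myerson. Optimal auction design. *Math. Oper. Res.*, 1981.
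- **[S84]** E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Ann. Probab.*, 1984.
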